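\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}[section]
\newcommand{\mut}{\leftrightarrow}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Separating Omitted from False Links in Doubly Reported Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent When one person names another in a network survey and is not named back, either a true link was omitted or a false link was reported. Existing methods tell the two errors apart with a third measurement, a covariate that shifts link formation, or a parametric model. This paper determines exactly when the two reports alone suffice in a sparse network. We impose no network formation model and no moment conditions on degrees, and the error rates may vary across reporters with an unknown distribution. The mean error rates and the full distribution of true neighborhoods are point identified unless the network is locally an Erd\H{o}s--R\'enyi graph with unrelated covariates. In that case we derive the sharp identified set. For bounded degrees, we give a closed-form estimator that is root-$n$ consistent uniformly over networks. We also identify the error rates and the mean degree when false reports favor particular targets.
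\end{abstract}

\section{Introduction}\label{sec:intro}
Most social networks studied by economists, sociologists and epidemiologists are measured by asking people to name their contacts. Each link is therefore measured twice, once by each endpoint, and the two answers often disagree \citep{butts,comola,debacco}. A link named by only one side may be a true link that the other side omitted, or it may be false. The two readings give very different networks: in an example below, the same data imply a mean degree of nine under the first and of one under the second. Counting agreements and disagreements cannot decide between them, since it gives two equations for three unknowns, namely the density and the two error rates.

In this paper, we ask when the two reports identify the true network nonetheless. We consider a single large sparse network whose reporters have their own omission and false-report rates, drawn independently from an unknown distribution. We show that the mean error rates and the joint distribution of covariates and true neighborhoods of every radius are point identified, with one family of exceptions. The exceptions are the networks that look locally like an Erd\H{o}s--R\'enyi graph whose links are unrelated to the covariates. For these, the identified set is an explicit curve. Thus a non-Poisson degree distribution, degree correlation at any distance, short cycles and homophily each suffice, and the researcher need not know which is present.

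Our argument rests on two features of false reports in a sparse network. They are not reciprocated, and they join units whose surroundings are independent. These facts give a family of moment equations, indexed by rooted trees, that are linear in two unknown coefficients. If the family has rank one, all tree counts of the true network factorize, which forces it to be a Poisson tree. Once the mean rates are known, a triangular change of variables in a generating function recovers the true neighborhoods.

This paper is most closely related to work that estimates both error rates from repeated network measures. \citet{cky} assume constant rates. They show that one measure is insufficient, use two when one rate is known, and use three when both are unknown. \citet{lsk20,lsk21} likewise use three measures to estimate branching factors and causal effects. \citet{lqt} recover constant rates from two measures together with an observed covariate that shifts link probabilities, in the spirit of the two-population design of \citet{huiwalter}. For sparse networks, our results remove the need for the third measure, the covariate and constant rates, and they give a condition that is both necessary and sufficient. The device of treating the two endpoints as conditionally independent measurements is taken from \citet{comola} and \citet{zhang}, whose models allow one type of error at a time.

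A second literature allows reporter-specific errors within parametric or Bayesian models \citep{butts,newman,young,debacco,steele26}. Our results indicate when conclusions of this kind are supported by the data without the functional form. The proofs also use some classical ideas. The moment equations rest on the Poisson identity of \citet{chen}. The exceptional role of the Poisson law under thinning goes back to \citet{raorubin}, and the correction of subgraph counts by inclusion probabilities to \citet{frank}.

Section \ref{sec:setup} sets out the model, and Section \ref{sec:bias} shows how the two errors can be confounded. Section \ref{sec:main} gives the identification results, Section \ref{sec:est} treats estimation, and Section \ref{sec:conc} concludes. The proofs are in the appendix.

\section{Model Setup}\label{sec:setup}
Let $G_n$ be the true network on units $1,\dots,n$. It is undirected, has no self-links, and may be fixed or random. Each unit has an observed \emph{mark} $X_i$ in a finite set, which may be a singleton. We write $A_{ij}=1$ if $i$ names $j$, and we call the report \emph{false} if $i$ and $j$ are not linked. A pair is \emph{mutual} if $A_{ij}=A_{ji}=1$. The in-degree, out-degree and mutual degree are
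\[
I_i=\sum_jA_{ji},\qquad O_i=\sum_jA_{ij},\qquad R_i=\sum_jA_{ij}A_{ji}.
\]
The \emph{$r$-neighborhood} of a unit is the marked subnetwork induced by the units within distance $r$ of it, rooted at that unit. We write $(m)_j=m(m-1)\cdots(m-j+1)$.

\begin{assumption}[\textbf{Sparse Network}]\label{ass:net}
There is a law $\mu$ on connected, locally finite, rooted marked graphs $(G,o)$ such that, for every $r$, the empirical distribution of $r$-neighborhoods in $G_n$ converges in probability to the law of the $r$-neighborhood of $o$. The degree $D$ of $o$ satisfies $\Pr(D>0)>0$.
\end{assumption}

Assumption \ref{ass:net} is local convergence in the sense of \citet{bs}. It asks only that neighborhood frequencies stabilize. Links may depend on each other and on the marks in any way, and the mean degree $d=E[D]$ may be infinite. The law $\mu$ determines, among other things, the degree distribution, local clustering and the sorting of marks across links.

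\begin{assumption}[\textbf{Reporting Errors}]\label{ass:rep}
The unobserved types $(P_i,\Lambda_i)\in[0,1]\times[0,\infty)$ are i.i.d.\ with law $\nu$ and are independent of the marked network. They satisfy $p=E[P_i]>0$ and $\lambda=E[\Lambda_i]<\infty$. Given the network and the types, the reports $A_{ij}$, $i\ne j$, are independent, and
\[
\Pr(A_{ij}=1)=\begin{cases}P_i&\text{if $i$ and $j$ are linked},\\ \min\{\Lambda_i/n,1\}&\text{otherwise.}\end{cases}
\]
\end{assumption}

Here $1-p$ is the mean omission rate and $\lambda$ is the mean number of false reports per unit. The law $\nu$ is otherwise unrestricted. It allows nonresponse, correlated errors within a respondent, and dependence between the two kinds of error. We write $M_j=E[P_i^j]$, so that $M_1=p$ and $M_j\ge p^j>0$. Section \ref{sec:targets} relaxes the requirement that false reports be spread uniformly.

\subsection{Motivating Examples}
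\begin{example}[\textbf{Informal Transfers}]
\citet{comola} study transfers between households that are reported separately by the two parties. A household may forget a partner or name one with whom no transfer took place. The types describe how prone each household is to each mistake.
\end{example}

\begin{example}[\textbf{Two Replicates}]
In \citet{cky}, an undirected network is measured repeatedly with constant error rates. For $i<j$, record the first replicate as $A_{ij}$ and the second as $A_{ji}$. If the false-positive probability is $\lambda/n$, Assumption \ref{ass:rep} holds with constant types.
\end{example}

\subsection{The Observable Law}\label{sec:obs}
The reports converge locally to the following object. A \emph{cluster} is a draw from $\mu$ with i.i.d.\ types from $\nu$, in which each unit $v$ names each neighbor independently with probability $P_v$. Start with one cluster, rooted at $o$. Recursively and independently, give every unit $v$ of every cluster
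\begin{itemize}
\item[(i)] a Poisson$(\Lambda_v)$ number of false reports sent by $v$, each to the root of a new cluster;
\item[(ii)] a Poisson$(\lambda)$ number of false reports received by $v$, each from the root of a new cluster whose root type has the size-biased law $\Lambda\,d\nu/\lambda$.
\end{itemize}
Let $Q(\mu,\nu)$ be the law of the component of $o$ in the directed network of reports, with marks retained. Components and distances in this network ignore directions.

\begin{proposition}\label{prop:limit}
Under Assumptions \ref{ass:net} and \ref{ass:rep}, for every $r$, the empirical distribution of $r$-neighborhoods in the network of reports converges in probability to the corresponding law under $Q(\mu,\nu)$.
\end{proposition}

\begin{definition}[\textbf{Identification}]
A \emph{structure} is a pair $(\mu,\nu)$ allowed by Assumptions \ref{ass:net} and \ref{ass:rep}. Two structures are \emph{equivalent} if they have the same $Q$. A parameter is \emph{identified} at a structure if all equivalent structures give it the same value.
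\end{definition}

\begin{definition}[\textbf{Poisson Network}]
The law $\mu$ is \emph{Poisson}, written $\mu=\mu_{d,\pi}$ with $0<d<\infty$, if it is a Galton--Watson tree with Poisson$(d)$ offspring whose marks are i.i.d.\ with law $\pi$ and independent of the tree.
\end{definition}

The law $\mu_{d,\pi}$ is the local limit of the Erd\H{o}s--R\'enyi graph with link probability $d/n$ and independent marks \citep[Chapter 2]{vdh}. Below, $I$, $O$, $R$, $P$ and $\Lambda$ without subscripts refer to the root of the limit object.

\section{Confounding of Omitted and False Links}\label{sec:bias}
If $d<\infty$, counting pairs gives $E[I]=pd+\lambda$ and $E[R]=p^2d$. A researcher who assumes that no link is omitted takes the mean degree to be $E[R]$. One who assumes that no report is false takes it to be $E[I]^2/E[R]$. The two answers bracket the truth:
\begin{equation}\label{eq:bracket}
E[R]=p^2d\;\le\; d\;\le\; d\Big(1+\frac{\lambda}{pd}\Big)^2=\frac{E[I]^2}{E[R]}.
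\end{equation}
For a Poisson network, the ambiguity can survive all other features of the data. With the convention $0/0=0$, define
\[
c_-=\esssup\frac{dP}{dP+\Lambda},\qquad c_+=\frac1{\esssup P},
\]
so that $0<c_-\le1\le c_+$. For $c\in[c_-,c_+]$, let $\nu_c$ be the law of $\big(cP,\ \Lambda+dP(1-1/c)\big)$. These are exactly the values $c>0$ for which this pair lies in $[0,1]\times[0,\infty)$ almost surely.

\begin{proposition}[\textbf{Confounding in Poisson Networks}]\label{prop:conf}
Let $c\in[c_-,c_+]$.
\begin{itemize}
\item[(a)] The structures $(\mu_{d,\pi},\nu)$ and $(\mu_{d/c^2,\pi},\nu_c)$ are equivalent.
\item[(b)] Suppose that $\Lambda$ is bounded, that $0<P<1$ almost surely, and that the true networks are the corresponding Erd\H{o}s--R\'enyi graphs. Then the total variation distance between the two laws of the complete data tends to zero.
\end{itemize}
\end{proposition}

With constant types, $d/c^2$ ranges over the whole interval in \eqref{eq:bracket}. For $d=4$, $p=1/2$ and $\lambda=1$, every mean degree between one and nine fits the data equally well.

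\section{Main Results}\label{sec:main}
We first derive moment equations for the error rates. We then show that they have a unique solution outside the Poisson family, and we use that solution to recover $\mu$. The last subsection considers false reports that are not spread uniformly.

\subsection{Moment Equations}
Let $H$ be a finite connected rooted marked graph. An \emph{embedding} of $H$ is an injective map from its vertices to the units that preserves the root and the marks and sends edges to true links. Let $t(H)$ be the expected number of embeddings under $\mu$. If $H$ carries no marks, marks are ignored.

We use two kinds of observable counts. For a rooted marked tree $T$, let $a(T)$ be the expected number of injective maps, preserving the root and the marks, under which every non-root vertex names its parent. For an edge $e$ at the root, let $a^\mut(T,e)$ be the expected number of those maps under which $e$ is also mutual. Deleting $e$ leaves two trees $T_1$ and $T_2$, rooted at its endpoints.

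For $\ell\ge3$, let $\gamma_\ell$ be the expected number of sequences of distinct units $v_0=o,v_1,\dots,v_{\ell-1}$ in which $v_i$ names $v_{i+1}$ for $0\le i\le\ell-2$ and $v_0$ names $v_{\ell-1}$. Let $\gamma^\mut_\ell$ be the expected number of those in which $v_{\ell-1}$ also names $v_0$.

\begin{theorem}[\textbf{Moment Equations}]\label{thm:mom}
Consider any structure, and let $\beta(z)=E[(1-p+pz)^D]$.
\begin{itemize}
\item[(a)] For $j\ge0$ and $|z|<1$,
\begin{equation}\label{eq:pgf}
E\big[(R)_j\,z^I\big]=M_j\,z^j\beta^{(j)}(z)\,e^{\lambda(z-1)}.
\end{equation}
In particular, for $k\ge1$,
\begin{equation}\label{eq:deg}
k\Pr(I=k)=\frac1p\,E\big[R\,1\{I=k\}\big]+\lambda\Pr(I=k-1).
\end{equation}
\item[(b)] If all moments of $D$ are finite, then the counts above are finite and
\begin{equation}\label{eq:tree}
a(T)=\frac1p\,a^\mut(T,e)+\lambda\,a(T_1)\,a(T_2),\qquad \gamma_\ell^\mut=p\,\gamma_\ell.
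\end{equation}
\end{itemize}
\end{theorem}

The first equation in \eqref{eq:tree} splits the report along $e$ into two cases. A true report is returned with probability $p$. A false report is never returned, and the two sides of it are independent. Each unit in the tree is used as a reporter at most once, so the heterogeneity in $\nu$ enters only through $p$ and $\lambda$.

\begin{example}[\textbf{A Closed Form}]
Suppose $D$ has finite variance. Summing \eqref{eq:deg} with weights $1$ and $k-1$ gives
\[
p\,\big(\operatorname{Var}(I)-E[I]\big)=\operatorname{Cov}(R,I)-E[R],
\]
and $\operatorname{Var}(I)-E[I]=p^2(\operatorname{Var}(D)-d)$. This determines $p$ whenever $\operatorname{Var}(D)\ne d$. A $4$-regular network with $p=1/2$ and $\lambda=1$ has the same pair counts as the Poisson example in Section \ref{sec:bias}, but here the equation reads $-p=-1/2$.
\end{example}

\subsection{Identification of the Error Rates}
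Degrees alone are not always enough. A sparse random geometric graph, for example, has Poisson degrees. The next result shows that the full system of equations fails only for the networks in Proposition \ref{prop:conf}.

\begin{theorem}[\textbf{Identification of Error Rates}]\label{thm:rates}
If two equivalent structures $(\mu,\nu)$ and $(\mu',\nu')$ have $(p,\lambda)\ne(p',\lambda')$, then both $\mu$ and $\mu'$ are Poisson.
\end{theorem}

\subsection{Identification of the True Network}
Two difficulties remain once $p$ and $\lambda$ are known. Subgraph counts may have infinite expectations, and the reports of one unit about several neighbors are correlated through its type. We address both by weighting each copy of a subgraph according to the reports that it receives from outside.

\begin{theorem}[\textbf{Recovery of the Network}]\label{thm:net}
If two equivalent structures have the same $p$ and $\lambda$, then they have the same $\mu$. They also have the same $M_j$ for every $j$ with $\Pr(D\ge j)>0$.
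\end{theorem}

Together with Proposition \ref{prop:conf}, these two theorems lead to a complete characterization.

\begin{theorem}[\textbf{Necessary and Sufficient Condition}]\label{thm:main}
Let $(\mu,\nu)$ be a structure.
\begin{itemize}
\item[(a)] If $\mu$ is not Poisson, then $(\mu,p,\lambda)$ is identified.
\item[(b)] If $\mu=\mu_{d,\pi}$, the equivalent structures are exactly $(\mu_{d/c^2,\pi},\nu_c)$ for $c\in[c_-,c_+]$. In this case $(\mu,p,\lambda)$ is identified if and only if $c_-=c_+=1$.
\end{itemize}
\end{theorem}

The condition $c_-=c_+=1$ is a boundary case. It requires some reporters who omit almost nothing and some whose reports are almost all true.

Regressions on true network characteristics are identified even when $\mu$ is not.

\begin{corollary}\label{cor:reg}
Write the mark as $X=(Y,Z)$. Let $W$ be any function of the true $r$-neighborhood of $o$ that does not use the mark of $o$. At every structure, the conditional law of $Y_o$ given $(Z_o,W)$ is identified.
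\end{corollary}

\subsection{False Reports with General Targets}\label{sec:targets}
False reports may favor popular units, or units that resemble the reporter in unobserved ways. In-degrees are then contaminated in an unknown manner. The following assumption replaces Assumption \ref{ass:rep}.

\begin{assumption}[\textbf{General Targets}]\label{ass:targets}
All degrees are at most a constant $\Delta$. The pairs $(P_i,F_i)\in[0,1]\times\{0,\dots,\Delta\}$ are i.i.d.\ with a fixed law and independent of the network, with $p=E[P_i]>0$ and $\lambda=E[F_i]$. Given the network and these pairs, each unit $i$ names each true neighbor independently with probability $P_i$. It also names $F_i$ non-neighbors. These are chosen by any rule under which the number of false mutual pairs is $o_p(n)$ and, for each fixed $\ell\ge3$, the number of $\ell$-cycles of reports (directions ignored) that contain a false report is $o_p(n)$.
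\end{assumption}

The rule may depend on the true network, the types and the true reports. It must not systematically close short cycles. A \emph{configuration tree} is a Galton--Watson tree in which the root has $D$ children and every other unit has $k$ children with probability $(k+1)\Pr(D=k+1)/d$. It is the local limit of a network whose links are matched at random given the degrees.

\begin{theorem}[\textbf{Identification with General Targets}]\label{thm:targets}
Suppose Assumptions \ref{ass:net} and \ref{ass:targets} hold, and that $\mu$, with marks ignored, is not a configuration tree. Then $p$, $\lambda$ and $d$ are determined by the probability limits of observable averages.
\end{theorem}

The proof is constructive. If the network has short cycles, then $p=\gamma_\ell^\mut/\gamma_\ell$. Otherwise $1/p$ is the slope in an instrumental-variable regression of out-degree on mutual degree, where the instrument is the pattern of mutual pairs beyond a unit's immediate neighbors.

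\section{Estimation}\label{sec:est}
A network with bounded degrees cannot be Poisson, which allows a guarantee that is uniform over networks. Fix an integer $\Delta\ge1$ and constants $d_0>0$, $p_0\in(0,1)$ and $\Lambda_0<\infty$. Let $\mathcal C_n$ consist of all pairs $(G_n,\nu)$ such that $G_n$ is a fixed network with maximum degree at most $\Delta$ and average degree at least $d_0$, and $\nu$ satisfies $p\ge p_0$ and $\Lambda\le\Lambda_0$. Assumption \ref{ass:net} is not needed here.

Let $H$ be a connected unmarked graph with at least one edge and maximum degree at most $\Delta$. Our target is $t_n(H)$, the number of injective edge-preserving maps from $H$ to $G_n$, divided by $n$. For a single edge, this is the average degree. Define
\[
\hat h_{j,k}=\frac1n\sum_{i=1}^n(R_i)_j\,1\{I_i=k\},\qquad 0\le j,k\le\Delta+1.
\]

\noindent\textbf{Step 1. Error Rates.} Regress $k\hat h_{0,k}$ on $\hat h_{1,k}$ and $\hat h_{0,k-1}$ over $k=1,\dots,\Delta+1$, by least squares without an intercept. Truncate the two coefficients to $[1,1/p_0]$ and $[0,\Lambda_0]$, and call them $1/\hat p$ and $\hat\lambda$.

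\medskip
\noindent\textbf{Step 2. Subgraph Counts.} Let $\hat q_j(z)$ be the Taylor polynomial of degree $\Delta$ at zero of $e^{-\hat\lambda(z-1)}\sum_{k\le\Delta}\hat h_{j,k}z^k$. Let $\hat M_j$ be $\hat q_j(1)/\hat q_0^{(j)}(1)$ truncated to $[p_0^j,1]$, or $1$ if the denominator vanishes. Let $n\hat\rho(H)$ be the number of injective maps that send all edges of $H$ to mutual pairs and use only units with $R_i\le\Delta$. Set
\[
\hat t(H)=\hat\rho(H)\Big/\prod_{v\in H}\hat M_{\deg_H(v)}.
\]

\begin{theorem}[\textbf{Uniform Root-$n$ Consistency}]\label{thm:est}
Under Assumption \ref{ass:rep}, there is a constant $C=C(\Delta,d_0,p_0,\Lambda_0,H)$ such that, for $n\ge\Lambda_0$,
\[
\sup_{\mathcal C_n}E\Big[(\hat p-p)^2+(\hat\lambda-\lambda)^2+\big(\hat t(H)-t_n(H)\big)^2\Big]\le\frac Cn.
\]
\end{theorem}

The constant comes from a compactness argument. In view of Proposition \ref{prop:conf}, it should be expected to be large when $\Delta$ permits degree distributions close to Poisson.

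\section{Conclusion}\label{sec:conc}
This paper characterizes when two reports per pair separate omitted links from false ones in a sparse network. They do so, and they identify all local features of the true network, whenever that network is not locally Poisson. For Poisson networks we obtain the sharp identified set.

The results have two limits. Reporter types are assumed to be independent of the true network, which excludes omission rates that depend on the degree. In addition, we define identification through neighborhood frequencies. A locally Poisson network with hidden large-scale structure may carry further information in its global features, although Proposition \ref{prop:conf}(b) rules this out for Erd\H{o}s--R\'enyi graphs under its conditions. Both questions remain open.

\appendix
\numberwithin{equation}{section}

\section{Lemmas}
We use two published results. The first is the \emph{mass transport principle}: every $\mu$ in Assumption \ref{ass:net} satisfies
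\[
E\sum_vf(G,o,v)=E\sum_vf(G,v,o)
\]
for all nonnegative measurable isomorphism-invariant $f$ \citep{bs,al}. The second is the \emph{Efron--Stein inequality} \citep{steele86}. If $S$ is a square-integrable function of independent variables and $S^{(i)}$ is obtained by resampling the $i$th variable, then $\operatorname{Var}(S)\le\frac12\sum_iE(S-S^{(i)})^2$.

We write $|H|$ for the number of vertices of $H$ and $\mathcal E(H)$ for its edge set. A Poisson law satisfies
\begin{equation}\label{eq:poiscount}
t(T)=d^{|\mathcal E(T)|}\prod_{v\in T}\pi(x_v)
\end{equation}
for every rooted tree $T$ with marks $x_v$, since the $j$th factorial moment of Poisson$(d)$ is $d^j$.

\begin{lemma}\label{lem:mtp}
Let $\mu$ be as in Assumption \ref{ass:net}.
\begin{itemize}
\item[(a)] The count $t(H)$ does not depend on the choice of root, and $t(H)\le|H|\,E[D^{|H|-1}]$.
\item[(b)] If $t(C_\ell)=0$ for every cycle $C_\ell$, then $G$ is almost surely a tree.
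\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $v\in H$. For every copy $\varphi$ of $H$ in $G$, send unit mass from the image of the root to $\varphi(v)$. This gives the first claim. Now restrict to copies in which $\varphi(v)$ has the largest degree in the image. Following a spanning tree of $H$ from $v$ shows that $o$ receives mass at most $D^{|H|-1}$. Sum over $v$.

(b) Let every unit that lies on a cycle send unit mass to every unit. The root almost surely sends nothing, so it almost surely receives nothing.
\end{proof}

\begin{lemma}\label{lem:det}
Let $\mu$ and $\mu_0$ be laws on rooted marked trees with the same $t(T)$ for every finite rooted marked tree $T$. If $\mu_0$ is Poisson or has bounded degrees, then $\mu=\mu_0$.
\end{lemma}

\begin{proof}
Let $T$ have depth at most $r$, and let $U$ be its set of vertices of depth less than $r$. For an embedding $\varphi$, let $e_v$ be the number of neighbors of $\varphi(v)$ outside the image. For $k\in\{0,1,\dots\}^U$, let $T_k$ be $T$ with $k_v$ new leaves at each $v\in U$, and let $t(T_k)$ include a sum over the marks of the new leaves. In a tree,
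\[
t(T_k)=E\sum_\varphi\prod_{v\in U}(e_v)_{k_v}.
\]
The series $\sum_kt(T_k)/\prod_vk_v!$ converges. It equals $t(T)e^{d|U|}$ in the Poisson case and has finitely many nonzero terms in the bounded case. Fubini's theorem and the binomial theorem therefore give
\[
\sum_k t(T_k)\prod_{v\in U}\frac{(-1)^{k_v}}{k_v!}=E\sum_\varphi1\{e_v=0\text{ for all }v\in U\}.
\]
The right side is the number of automorphisms of the rooted marked tree $T$ times the probability that the $r$-neighborhood of $o$ is isomorphic to $T$. The left side is the same under both laws.
\end{proof}

\section{Proofs in Sections \ref{sec:setup} and \ref{sec:bias}}
\begin{proof}[Proof of Proposition \ref{prop:limit}]
We use the exploration argument familiar from inhomogeneous random graphs \citep{bjr}. By passing to almost surely convergent subsequences and conditioning, we may take $G_n$ to be deterministic.

\emph{Opening} a unit reveals its true $(r+1)$-neighborhood, the types there, and the reports along its links. \emph{Processing} a unit reveals the false reports that it sends and receives, and opens their other endpoints. Open two independent uniform units. Then process, in breadth-first order, all units within distance $r$ of them in the union of true links and false reports. This reveals both $r$-neighborhoods in the network of reports.

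Suppose that a bounded number of units have been seen, that $s$ have been processed, and that the opened neighborhoods are disjoint. No unseen unit is a true neighbor of a processed one. The unseen types are therefore independent, each with law $\nu$ reweighted by $(1-\min\{\Lambda/n,1\})^s$. This law tends to $\nu$ in total variation.

Let $v$ be the next unit to be processed. By dominated convergence, each unseen unit names $v$ with probability $(\lambda+o(1))/n$. If $\lambda>0$, its type conditional on doing so tends in total variation to the size-biased law. Hence the numbers of false reports that $v$ receives from and sends to unseen units converge to independent Poisson$(\lambda)$ and Poisson$(\Lambda_v)$ variables. Their other endpoints are uniform among unseen units and are distinct with probability tending to one. A false report between $v$ and a seen unit, other than those already revealed, has probability $o(1)$.

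By Assumption \ref{ass:net}, the true neighborhoods of the new endpoints are asymptotically independent draws from $\mu$. They are disjoint from each other and from earlier ones with probability tending to one, because the $(2r+2)$-neighborhoods of the opened units have tight sizes.

The limiting exploration stops after finitely many steps almost surely. By induction on the number of steps, the two neighborhoods converge jointly to two independent draws from $Q(\mu,\nu)$. Each empirical frequency therefore has the stated limiting mean and a vanishing variance.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conf}]
(a) By thinning and superposition of Poisson processes, $Q(\mu_{d,\pi},\nu)$ is the law of a multitype branching process with i.i.d.\ marks. A unit of type $(P,\Lambda)$ has three independent Poisson processes of children: those mutual with it, those it names without return, and those that name it without return. Their intensities at type $(\tilde P,\tilde\Lambda)$, relative to $\nu$, are
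\begin{equation}\label{eq:int}
dP\tilde P,\qquad (dP+\Lambda)-dP\tilde P,\qquad (d\tilde P+\tilde\Lambda)-dP\tilde P.
\end{equation}
These depend on a type only through $(\sqrt d\,P,\ dP+\Lambda)$. That pair is unchanged when $(d,P,\Lambda)$ is replaced by $(d/c^2,\ cP,\ \Lambda+dP(1-1/c))$.

(b) Couple the types in the two models by this transformation. Given the types, the pairs $(A_{ij},A_{ji})$, $i<j$, are independent of each other and of the marks. In both models, each of the three outcomes other than $(0,0)$ has probability $\kappa/n+O(n^{-2})$. Here $\kappa>0$ is the corresponding intensity in \eqref{eq:int}, and the remainder is uniform in the types.

Let $\mathcal H_{ij}^2=\sum(\sqrt a-\sqrt b)^2$, where $a$ and $b$ are the probabilities of an outcome in the two models and the sum runs over the four outcomes. Since $(\sqrt a-\sqrt b)^2\le\min\{|a-b|,(a-b)^2/a\}$, the quantity $n^2\mathcal H_{ij}^2$ is bounded and tends to zero almost surely. The squared total variation distance between the two product laws is at most $\sum_{i<j}\mathcal H^2_{ij}$. The expectation of this sum tends to zero by dominated convergence. Averaging over the types proves the claim.
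\end{proof}

\section{Proofs in Section \ref{sec:main}}
\begin{proof}[Proof of Theorem \ref{thm:mom}]
(a) Write $I=B+N$, where $B$ counts true reports and $N$ false ones. The neighbors of $o$ have i.i.d.\ types, so $B$ given $D$ is Binomial$(D,p)$ and has generating function $\beta$. False reports are not reciprocated in the limit object, so $R$ given $(B,P)$ is Binomial$(B,P)$. The type $P$ of the root is independent of $B$, and $N$ is an independent Poisson$(\lambda)$ variable. Thus
\[
E[(R)_jz^I]=M_j\,E[(B)_jz^B]\,e^{\lambda(z-1)},
\]
which is \eqref{eq:pgf}. For $f(z)=E[z^I]$, the cases $j=0$ and $j=1$ give $zf'(z)=E[Rz^I]/p+\lambda zf(z)$. Comparing coefficients gives \eqref{eq:deg}.

(b) Classify the maps counted by $a(T)$ according to the set $J$ of edges carried by false reports. The components of $T-J$ then lie in distinct clusters. The top vertex of each component is the root of its cluster, and every cluster except the first is created by rule (ii) of Section \ref{sec:obs}.

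Within a component $C$, each vertex other than the top one names its parent, which happens with probability $p$, independently across vertices. The possibly size-biased type of the top vertex is not used. At any unit, the expected number of ordered choices of $j$ distinct false reports received is $\lambda^j$, and the clusters behind them are independent. Hence
\begin{equation}\label{eq:expand}
a(T)=\sum_{J\subseteq\mathcal E(T)}\lambda^{|J|}\,p^{|\mathcal E(T)|-|J|}\prod_{C\in T-J}t(C),
\end{equation}
where the product runs over components. This is finite by Lemma \ref{lem:mtp}.

The terms with $e\in J$ sum to $\lambda a(T_1)a(T_2)$. The edge $e$ is mutual exactly when $e\notin J$ and $o$ names the other endpoint. The type of $o$ is not otherwise used, so $a^\mut(T,e)$ is $p$ times the sum of the terms with $e\notin J$. This proves the first equation in \eqref{eq:tree}.

No false report lies on a cycle in the limit object. In a sequence counted by $\gamma_\ell$, the unit $v_0$ makes two reports, each of $v_1,\dots,v_{\ell-2}$ makes one, and $v_{\ell-1}$ is not required to make any. Therefore
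\begin{equation}\label{eq:cyc}
\gamma_\ell=M_2\,p^{\ell-2}\,t(C_\ell),\qquad\gamma_\ell^\mut=M_2\,p^{\ell-1}\,t(C_\ell),
\end{equation}
which proves the second equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
If $p=p'$, then \eqref{eq:deg} gives $\lambda=\lambda'$. So $p\ne p'$, and we may define
\[
\kappa=\frac{\lambda'-\lambda}{1/p-1/p'}.
\]
We show in three steps that $\mu$ is Poisson. The same argument applies to $\mu'$.

\textbf{Step 1. Moments.} Subtracting \eqref{eq:deg} for the two structures gives
\[
E[R\,1\{I=k\}]=\kappa\Pr(I=k-1),\qquad k\ge1.
\]
Summing over $k$ shows that $\kappa=E[R]>0$. Substituting back gives $k\Pr(I=k)=(\kappa/p+\lambda)\Pr(I=k-1)$, so $I$ is Poisson. Since $p^jE[(D)_j]=E[(B)_j]\le E[(I)_j]$, all moments of the degree are finite in both structures. Theorem \ref{thm:mom}(b) therefore applies to both.

\textbf{Step 2. Cycles.} We have $p\gamma_\ell=\gamma^\mut_\ell=p'\gamma_\ell$, so $\gamma_\ell=0$ for every $\ell$. By \eqref{eq:cyc} and Lemma \ref{lem:mtp}(b), $\mu$ is supported on trees.

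\textbf{Step 3. Tree counts.} Subtracting \eqref{eq:tree} for the two structures gives $a^\mut(T,e)=\kappa\,a(T_1)a(T_2)$. Put $\delta=\kappa/p^2$ and
\[
\varepsilon(T,e)=t(T)-\delta\,t(T_1)\,t(T_2).
\]
For $J\subseteq\mathcal E(T)\setminus\{e\}$, let $C_J$ be the component of $T-J$ that contains $e$. Expanding both sides as in \eqref{eq:expand} yields
\[
0=p^2\sum_{J\subseteq\mathcal E(T)\setminus\{e\}}\lambda^{|J|}\,p^{|\mathcal E(T)|-1-|J|}\,\varepsilon(C_J,e)\prod_{C\in T-J,\ C\ne C_J}t(C).
\]
For nonempty $J$, the tree $C_J$ has fewer edges than $T$. The term with $J=\emptyset$ is a positive multiple of $\varepsilon(T,e)$. Induction on the number of edges shows that $\varepsilon(T,e)=0$ for all $(T,e)$.

Let $\pi$ be the law of the mark of $o$, so that a single vertex with mark $x$ has count $\pi(x)$. Repeatedly splitting at an edge at the root gives $t(T)=\delta^{|\mathcal E(T)|}\prod_v\pi(x_v)$. By \eqref{eq:poiscount} and Lemma \ref{lem:det}, $\mu=\mu_{\delta,\pi}$.
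\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:net}]
We reconstruct $\mu$ from $Q$, $p$ and $\lambda$.

\textbf{Step 1. Reporter moments.} Equation \eqref{eq:pgf} with $j=0$ determines $\beta$. We have $\beta^{(j)}(1/2)>0$ exactly when $\Pr(D\ge j)>0$. So $\beta$ determines $\Delta=\esssup D\le\infty$, and \eqref{eq:pgf} at $z=1/2$ then determines $M_j$ for every finite $j\le\Delta$.

\textbf{Step 2. A generating function.} Let $H$ be a finite connected rooted marked graph with maximum degree at most $\Delta$. Let $\mathcal S$ be the family of vertex sets $S$ of $H$ with $1\le|S|\le\Delta$. For an embedding $\varphi$, let $K_S(\varphi)$ count the units outside the image whose set of true neighbors in the image is exactly $\varphi(S)$. For a vector $k=(k_S)_{S\in\mathcal S}$ of nonnegative integers, let $t_k(H)$ be the expected number of embeddings with $K(\varphi)=k$.

Every unit in the image of such an embedding has degree less than $|H|+\sum_Sk_S$. Hence $t_k(H)\le(|H|+\sum_Sk_S)^{|H|-1}$, and the power series
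\[
\Psi_H(w)=\sum_kt_k(H)\prod_{S\in\mathcal S}w_S^{k_S}
\]
converges whenever all $|w_S|<1$. No moment condition is needed.

\textbf{Step 3. Its observable counterpart.} Consider the injective maps $\varphi$ that preserve the root and the marks and send every edge of $H$ to a mutual pair. These are embeddings in the first cluster. Let $N_S(\varphi)$ count the units outside the image that name exactly the subset $\varphi(S)$ of the image. For $z\in(0,1)^{\mathcal S}$, with $z_\emptyset=1$, we claim that
\begin{equation}\label{eq:gen}
E\sum_\varphi\prod_{S\in\mathcal S}z_S^{N_S(\varphi)}
=\Big(\prod_{v\in H}M_{\deg_H(v)}\,e^{\lambda(z_{\{v\}}-1)}\Big)\,\Psi_H\big(w(z)\big),
\end{equation}
where
\[
w_S(z)=\sum_{S'\subseteq S}E\big[P^{|S'|}(1-P)^{|S|-|S'|}\big]\,z_{S'}.
\]
To see this, condition on $(G,o)$ and fix an embedding. Three groups of reports matter, and they are independent.
\begin{itemize}
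\item The units in the image make all edges of $H$ mutual with probability $\prod_vM_{\deg_H(v)}$.
\item Each outside unit whose true neighbors in the image are $\varphi(S)$ contributes an independent factor with mean $w_S(z)$.
\item Each false report into the image comes from a separate cluster. The false reports to $\varphi(v)$ therefore contribute a factor with mean $e^{\lambda(z_{\{v\}}-1)}$.
\end{itemize}
Summing over embeddings and taking expectations proves \eqref{eq:gen}.

The left side of \eqref{eq:gen} is determined by $Q$. The prefactor and the affine map $z\mapsto w(z)$ are determined by $\lambda$ and Step 1. This map is triangular with respect to inclusion of sets, with diagonal entries $M_{|S|}>0$. It thus sends $(0,1)^{\mathcal S}$ onto a nonempty open subset of $(0,1)^{\mathcal S}$. The analytic function $\Psi_H$ is known on that open set, so all its coefficients $t_k(H)$ are determined. If $H$ has a vertex of degree greater than $\Delta$, then $t_k(H)=0$.

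\textbf{Step 4. Neighborhoods.} Let $t_k^{\rm ind}(H)$ count only the embeddings whose image induces no additional links. Then $t_k(H)=\sum_{H'}t_k^{\rm ind}(H')$, where $H'$ runs over the graphs on the same vertices that contain $H$. This finite triangular system determines $t_k^{\rm ind}$.

Suppose that all vertices of $H$ are within distance $r$ of its root. Sum $t_k^{\rm ind}(H)$ over those $k$ with $k_S=0$ whenever $S$ contains a vertex at distance less than $r$ from the root. The sum is the expected number of isomorphisms from $H$ to the $r$-neighborhood of $o$. Dividing by the number of automorphisms of the rooted marked graph $H$ gives the probability of that neighborhood. These probabilities determine $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Theorems \ref{thm:rates} and \ref{thm:net}.

For (b), Proposition \ref{prop:conf} shows that the listed structures are equivalent. Conversely, let $(\mu',\nu')$ be equivalent to $(\mu_{d,\pi},\nu)$. If the mean rates differ, $\mu'$ is Poisson by Theorem \ref{thm:rates}. If they agree, $\mu'=\mu$ by Theorem \ref{thm:net}. Marks are observed, so in either case $\mu'=\mu_{d',\pi}$ for some $d'$.

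Given the type of the root, $R$ and $O-R$ are independent Poisson variables with means $dpP$ and $d(1-p)P+\Lambda$. Their joint generating function gives the Laplace transform of this pair of means on $[0,1]^2$, and hence its law. It follows that
\[
(d'p'P',\ d'P'+\Lambda')\ \text{ has the same law as }\ (dpP,\ dP+\Lambda).
\]
Taking expectations of the first coordinate gives $d'p'^2=dp^2$. With $c=p'/p$, we obtain $d'=d/c^2$ and $d'p'=dp/c$. Solving for $(P',\Lambda')$ shows that it has the law of $(cP,\ \Lambda+dP(1-1/c))$. This pair must lie in $[0,1]\times[0,\infty)$, so $c\in[c_-,c_+]$. Distinct values of $c$ give distinct values of $p'$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
If $\mu$ is not Poisson, it is identified. Otherwise every equivalent structure is Poisson with the same $\pi$, and all of them give positive probability to the same neighborhoods. In each, $W$ is independent of $X_o$. The conditional law in question is therefore the law of $Y$ given $Z$ under $\pi$.
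\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:targets}]
Marks are ignored throughout. Besides the sample versions of $\gamma_\ell$ and $\gamma_\ell^\mut$, we use three averages for each rooted tree $H$, whose root degree we denote by $k$. The first is $1/n$ times the number of injective maps that send all edges of $H$ to mutual pairs. The second and third weight each such map by $R_i-k$ and $O_i-k$, respectively, where $i$ is the image of the root. Call their probability limits $\rho(H)$, $u(H)$ and $s(H)$.

These limits exist. Out-degrees and mutual degrees are at most $2\Delta$. By Assumption \ref{ass:targets}, discarding false mutual pairs and cycles with a false report therefore changes each average by $o_p(1)$. Given $G_n$, what remains is an average of bounded terms, each dependent on boundedly many others. Its conditional variance is $O(1/n)$, and its conditional mean converges by Assumption \ref{ass:net}. In particular, \eqref{eq:cyc} continues to hold.

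If some $\gamma_\ell$ is positive, then $p=\gamma_\ell^\mut/\gamma_\ell$. Otherwise the true network is locally a tree, by Lemma \ref{lem:mtp}(b). Let $H^+$ be $H$ with a new leaf at the root, and let $\Pi$ be the product of $M_{\deg_H(v)}$ over the non-root vertices. In a tree, any further neighbor of the root lies outside the image of $H$. Hence
\[
\rho(H)=t(H)M_k\Pi,\qquad u(H)=p\,t(H^+)M_{k+1}\Pi,
\]
\[
s(H)=\big\{t(H^+)M_{k+1}+t(H)E[P_i^kF_i]\big\}\Pi.
\]
Whenever $\rho(H)>0$, it follows that
\[
\frac{s(H)}{\rho(H)}=\frac1p\,\frac{u(H)}{\rho(H)}+\frac{E[P_i^kF_i]}{M_k},
\qquad
\frac{u(H)}{\rho(H)}=\frac{pM_{k+1}}{M_k}\,\frac{t(H^+)}{t(H)}.
\]
Suppose that two trees with positive counts and the same root degree have different ratios $t(H^+)/t(H)$. They then have different values of $u/\rho$, and differencing the first equation determines $p$.

Suppose instead that no such pair exists, and put $m_k=E[(D)_k]$. Comparison with the star with $k$ leaves gives $t(H^+)=t(H)m_{k+1}/m_k$ whenever $t(H)>0$. If $t(H)=0$, then $t(H^+)=0$. By Lemma \ref{lem:mtp}(a), the root can be moved freely. Adding one leaf at a time therefore gives
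\[
t(H)=m_1^{-|\mathcal E(H)|}\prod_{v\in H}m_{\deg_H(v)}
\]
for every tree $H$. These are the counts of the configuration tree with root degree $D$, whose offspring law away from the root has $j$th factorial moment $m_{j+1}/m_1$. By Lemma \ref{lem:det}, $\mu$ is that configuration tree, contrary to the hypothesis.

So $p$ is determined. The average mutual degree converges to $p^2d$ and the average out-degree to $pd+\lambda$, which determines $d$ and $\lambda$.
\end{proof}

\section{Proofs in Section \ref{sec:est}}
\begin{proof}[Proof of Theorem \ref{thm:est}]
Constants $C$ are uniform over $\mathcal C_n$ and may change from line to line. Let $D_i$ be the true degree of unit $i$, and put
\[
\beta(z)=\frac1n\sum_i(1-p+pz)^{D_i},\qquad m_j=\frac1n\sum_i(D_i)_j.
\]
Let $h_{j,k}$ be the coefficient of $z^k$ on the right side of \eqref{eq:pgf} for this $\beta$.

\textbf{Step 1. Sample moments.} Unit $i$ receives a Binomial$(n-1-D_i,\lambda/n)$ number of false reports, independently of the true reports that it sends and receives. This law is within $C/n$ of Poisson$(\lambda)$ in total variation. The probability that $i$ belongs to a false mutual pair is at most $\Lambda_0^2/n$. The summands of $\hat h_{j,k}$ are bounded because $R_i\le I_i$. The computation in Theorem \ref{thm:mom}(a) therefore gives $|E\hat h_{j,k}-h_{j,k}|\le C/n$.

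The rows of the report matrix are independent. Resampling row $i$ affects only the summands of $i$ and of the units named in the old or the new row. Since $E[O_i^2]\le C$, the Efron--Stein inequality gives $\operatorname{Var}(\hat h_{j,k})\le C/n$. Thus $\eta=\max_{j,k}|\hat h_{j,k}-h_{j,k}|$ satisfies $E[\eta^2]\le C/n$.

\textbf{Step 2. Error rates.} Let $\mathbf B$ be the matrix with rows $(h_{1,k},h_{0,k-1})$ for $k=1,\dots,\Delta+1$. By \eqref{eq:deg}, the vector $\mathbf B(1/p,\lambda)'$ has entries $kh_{0,k}$.

Suppose that $\mathbf B(\alpha_1,\alpha_2)'=0$. Then $(\alpha_1p\beta'(z)+\alpha_2\beta(z))e^{\lambda(z-1)}$ has vanishing Taylor coefficients through order $\Delta$. The first factor is a polynomial of degree at most $\Delta$, so it is zero. Since $\beta$ is a nonconstant polynomial, $\alpha_1=\alpha_2=0$. Hence $\mathbf B$ has rank two.

The matrix $\mathbf B$ is a continuous function of the degree distribution, $p$ and $\lambda$. These lie in the compact set of laws on $\{0,\dots,\Delta\}$ with mean at least $d_0$, times $[p_0,1]\times[0,\Lambda_0]$. The rank argument applies throughout that set, so the smallest singular value of $\mathbf B$ is bounded away from zero.

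When $\eta$ is below a fixed constant, the same is true of the sample matrix, and the least-squares error is at most $C\eta$. For larger $\eta$, this bound holds because of the truncation. Therefore $|\hat p-p|+|\hat\lambda-\lambda|\le C\eta$.

\textbf{Step 3. Reporter moments.} The population version of $\hat q_j$ is $q_j(z)=M_jz^j\beta^{(j)}(z)$, because this polynomial has degree at most $\Delta$. Its coefficients are estimated with error at most $C\eta$. Moreover, $q_j(1)=M_jp^jm_j$ and $q_0^{(j)}(1)=p^jm_j$.

If $m_j$ exceeds a sufficiently large multiple of $\eta$, then $|\hat M_j-M_j|\le C\eta/m_j$. Otherwise we use $|\hat M_j-M_j|\le1$. In both cases,
\begin{equation}\label{eq:Mj}
m_j\,|\hat M_j-M_j|\le C\eta,\qquad 1\le j\le\Delta.
\end{equation}

\textbf{Step 4. Subgraph counts.} Let $n\rho^*$ count the injective maps that send every edge of $H$ to a mutual pair that is a true link. Then $E[\rho^*]=t_n(H)\prod_vM_{\deg_H(v)}$. Resampling one row changes $\rho^*$ by at most $C/n$, so $\operatorname{Var}(\rho^*)\le C/n$.

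Let $V$ be the number of false mutual pairs. Given the types, $V$ is a sum of independent indicators with total mean at most $\Lambda_0^2$, so $E[V^2]\le C$. A map counted by exactly one of $\rho^*$ and $\hat\rho(H)$ uses an endpoint of a false mutual pair. Each unit lies in at most $C$ of the maps counted by either quantity. Hence $|\hat\rho(H)-\rho^*|\le CV/n$.

All $M_j$ and $\hat M_j$ lie in $[p_0^\Delta,1]$. It follows that
\[
|\hat t(H)-t_n(H)|\le C\,\big|\hat\rho(H)-E[\rho^*]\big|+C\,t_n(H)\sum_{v\in H}\big|\hat M_{\deg_H(v)}-M_{\deg_H(v)}\big|.
\]
For each $v$, choosing the images of $v$ and its neighbors first shows that $t_n(H)\le\Delta^{|H|}m_{\deg_H(v)}$. By \eqref{eq:Mj}, the second term is thus at most $C\eta$. Squaring and taking expectations completes the proof.
\end{proof}

\end{document}
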